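\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, mathtools, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Np}{\mathbb{N}_{>0}}
\newcommand{\FI}{\textnormal{FI}}
\newcommand{\FIs}{\FI^{\#}}
\newcommand{\cube}{\mathcal{P}(\omega)}
\newcommand{\op}{\textnormal{op}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cre}{\operatorname{\mathbf{cr}}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Diff}{\operatorname{Diff}}
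\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\SL}{\mathcal{SL}_{m,d}}
\newcommand{\ML}{\mathcal{ML}_{\iota}}
\newcommand{\UL}{\mathcal{U}}
\newcommand{\ul}{\underline}

\begin{document}
\title{Sharp and integral representation stability for spaces of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak proved that the rational cohomology of spaces of $m$-dimensional string links and manifold links in $\R^d$ is generated in arity at most $n\frac{d-2}{d-m-2}$ in degree $n$. We prove the bound $n\lfloor\frac{d-2}{d-m-2}\rfloor$ with arbitrary coefficients and for an arbitrary embedding of codimension at least three, and we determine the best possible slope for manifold links in every such pair of dimensions. For string links we compute the rational slope exactly and show that the mod $p$ slope can be strictly larger. The method also gives linear stable ranges in any ambient manifold, open or closed, and allows the copies to be linked with each other. It yields homological stability for moduli spaces of disconnected submanifolds whenever $d\geq m+3$, where earlier theorems require $d\geq 2m+2$.
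\end{abstract}
\maketitle

\section{Introduction}
The Betti numbers of the ordered configuration spaces of a manifold grow with the number of points, yet in a fixed degree all of the cohomology is pulled back from configurations of bounded size. This is representation stability \cite{Chu12,CEF15}, the ordered counterpart of the homological stability theorems of McDuff and Segal \cite{McD75,Seg79}. One can ask how much of it survives when the points are replaced by submanifolds, which can knot and link. For $d\geq m+3$, Buryak \cite{Bur26} recently studied two families indexed by finite sets $S$:
\begin{itemize}
\item the spaces $\SL(S)$ of string links, that is, the component of the standard embedding in the space of embeddings $\R^m\times S\to\R^d$ which are standard near infinity;
\item the spaces $\ML(S)$ of manifold links, that is, the component of $\Emb(M\times S,\R^d)$ which contains copies, placed in disjoint balls, of a fixed embedding $\iota$ of a closed $m$-manifold $M$.
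\end{itemize}
We say that $H^n$ is \emph{generated in arity $\leq r$} if every class is a sum of classes pulled back from sublinks with at most $r$ copies. The \emph{slope} is the least $\kappa$ such that $H^n$ is generated in arity $\leq\kappa n$ for all $n$. The main theorems of \cite{Bur26} say that the rational cohomology of both families has slope at most $\frac{d-2}{d-m-2}$, and at most $\frac{2}{d-2m-1}$ if $d\geq 2m+2$. For manifold links they assume that $\iota(M)\subset\R^{d-2}$.

In this paper we remove the restrictions on the coefficients, on $\iota$ and on the ambient manifold, and we prove matching lower bounds for the two families above.

The upper bounds start from the multiple disjunction theorem of Goodwillie and Klein \cite{GK15}, by which the cube of sublinks of a link with many copies is highly cartesian. Following Gu\`es \cite{Gue25}, we pass to cohomology with the dual Blakers--Massey theorem. That theorem needs the small faces of the cube to be $1$-cartesian too, and for $d\leq 2m+1$ linking phenomena destroy this property. We recover it on a single path component. If each copy can be pushed off to infinity, a splitting argument suffices. In general we show that it is enough to freeze a bounded number of copies. The lower bounds come from Brunnian families of links built from Whitehead products of meridians.

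To state the results, put
\[
a=\Bigl\lfloor\frac{d-2}{d-m-2}\Bigr\rfloor,\qquad
b=\Bigl\lceil\frac{d-2}{d-m-2}\Bigr\rceil,\qquad
\kappa_{m,d}=\begin{cases} a & \text{if } d\leq 2m+2,\\[2pt] \frac{2}{d-2m-1} & \text{if } d\geq 2m+2.\end{cases}
\]

\begin{theorem}[Theorems \ref{thm:removable} and \ref{thm:sharp}]\label{thm:A}
Let $d\geq m+3$ and let $\iota$ be any embedding of a closed $m$-manifold $M$ into $\R^d$. For every abelian group $A$, the slope of $H^*(\ML;A)$ is at most $\kappa_{m,d}$. If $A$ is a Noetherian commutative ring, each $H^n(\ML;A)$ is a finitely generated $\FI$-module over $A$.

The bound is optimal: for every $m$ and $d\geq m+3$ there is a connected $M\subset\R^{m+1}$ for which the slope equals $\kappa_{m,d}$ over every field.
\end{theorem}

\begin{theorem}[Theorems \ref{thm:removable}, \ref{thm:torsion} and \ref{thm:rational}]\label{thm:B}
Let $m\geq1$ and $d\geq m+3$.
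\begin{enumerate}
\item For every abelian group $A$, the slope of $H^*(\SL;A)$ is at most $\kappa_{m,d}$.
\item Equality holds over every field if $d\geq2m+2$. If $d\leq 2m+2$, it holds over every field $\F$ with $\pi^s_\rho\otimes\F\neq0$, where $\rho$ is the remainder of $d-2$ modulo $d-m-2$ and $\pi_\rho^s$ is the $\rho$-th stable stem.
\item The slope of $H^*(\SL;\Q)$ is exactly
\[
\max\Bigl\{\frac{b}{b(d-m-2)-d+3},\ \frac1\nu\Bigr\},
\]
where $\nu$ is the least integer $\geq\max\{1,2d-3m-3\}$ with $m+\nu\equiv3 \pmod 4$.
\end{enumerate}
\end{theorem}

For example, let $d\geq7$ be odd and $m=d-4$. The bound of \cite{Bur26} for string links is $\frac{d-2}{2}$. The actual slope is $\frac{d-1}{4}$ over $\Q$ and $\frac{d-3}{2}$ over $\F_2$.

\begin{theorem}[Theorem \ref{thm:general}]\label{thm:C}
Let $M$ be a closed $m$-manifold and $N$ a $d$-manifold without boundary, with $d\geq m+3$. Let $\iota_1,\iota_2,\ldots\colon M\to N$ be disjoint embeddings, any two of which are isotopic in the complement of any finite set of the others. Let $X(S)$ be the component of $(\iota_s)_{s\in S}$ in $\Emb(M\times S,N)$. For every abelian group $A$, the $\FI$-module $H^n(X;A)$ is generated in arity $\leq 2an+\binom{a+1}{2}+1$ and presented in arity $\leq 2an+\binom{a+1}{2}+2$.
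\end{theorem}

This applies, for instance, to the fibres of the Hopf fibration $S^7\to S^4$.

\begin{theorem}[Theorem \ref{thm:unordered}]\label{thm:D}
Let $d\geq m+3$, let $N$ be a connected non-compact $d$-manifold without boundary, and let $\iota$ embed a closed $m$-manifold $M$ in a chart of $N$. Let $\UL_r$ be the space of unordered $r$-tuples of disjoint submanifolds of $N$ which are isotopic to $r$ copies of $\iota(M)$ placed in disjoint balls of the chart. Adding a copy induces a split injection $H_n(\UL_r;\Z)\to H_n(\UL_{r+1};\Z)$, which is an isomorphism for $r\geq\max\{2,a\}\,n$.
\end{theorem}

We do not claim that the ranges in Theorems \ref{thm:C} and \ref{thm:D} are optimal, and we do not determine the mod $p$ slope of string links in the cases left out of Theorem \ref{thm:B}(2).

\subsection{Existing literature}
The proofs in \cite{Bur26} rest on the hairy graph complexes of Fresse, Turchin and Willwacher \cite{FTW20}, and so are rational in nature. Over $\Q$, and for the links considered there, the rounding of the slope down to $a$ could also be extracted from those estimates, since arities are integers. We use graph complexes only for Theorem \ref{thm:B}(3). From \cite{Bur26} we also take the device of forgetting the symmetric groups and working over a poset of finite sets.

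Palmer \cite{Pal21} proved homological stability for moduli spaces of disconnected submanifolds of open manifolds when $d\geq2m+3$, in the range $r\geq 2n$. The work closest to ours in method is that of Gu\`es \cite{Gue25}. He combined multiple disjunction with the dual Blakers--Massey theorem to prove integral representation stability, in open and closed manifolds, for unparametrised copies in disjoint balls when $d\geq2m+2$. He also obtained homological stability and mod $p$ periodicity in that range; we do not discuss periodicity. The step which takes us from $d\geq 2m+2$ to $d\geq m+3$ is the control of path components in Lemma \ref{lem:split} and Proposition \ref{prop:freeze}. Since $a\leq 2$ exactly when $2d\geq3m+5$, Theorem \ref{thm:D} has Palmer's stable range in all of these dimensions. Unlinked circles in dimension three, treated by Wilson \cite{Wil12} and Kupers \cite{Kup20}, have codimension two and are not covered here.

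Splitting off Brunnian summands and describing them by Whitehead products goes back to Haefliger's classification of links \cite{Hae66b}. For families of long links see Koytcheff \cite{Koy} and Komendarczyk, Koytcheff and Voli\'c \cite{KKV}. The cohomology class in the proof of Theorem \ref{thm:sharp} is a one-parameter form of Koschorke's generalised Milnor invariant \cite{Kos97}. Proposition \ref{prop:freeze} is a non-abelian statement in the spirit of Nagpal's shift theorem for $\FI$-modules \cite{Nag15}.

\subsection{Structure of the paper}
Section \ref{sec:functors} contains the arguments about diagrams of groups and spaces, and involves no manifolds. In Section \ref{sec:emb} we recall multiple disjunction and deduce the upper bound on the slope. Section \ref{sec:sl} treats string links. Section \ref{sec:ml} treats manifold links: first in an arbitrary ambient manifold, then the sharpness of the bound in $\R^d$, and finally the unordered spaces.

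\section{Functor categories}\label{sec:functors}
Throughout the paper $m\geq 0$ and $d\geq m+3$. We write $A$ for an abelian group, $\F$ for a field, $\ul r$ for $\{1,\dots,r\}$ and $S\cup t$ for $S\cup\{t\}$. Put
\[
c=d-m-2\geq 1,\qquad \ell(r)=rc-d+3,\qquad \rho=d-2-ac.
\]
Then $\ell(1)=1-m$ and $\ell(2)=d-2m-1$, and $a\geq2$ if and only if $d\leq2m+2$. The definitions of $a$ and $b$ give
\begin{equation}\label{eq:numerics}
\ell(a)=1-\rho\leq1<\ell(a+1),\qquad \ell(b-1)\leq0<\ell(b)\leq c.
\end{equation}

\subsection{$\cube$-modules}
Let $\cube$ be the poset of finite subsets of $\Np$. A $\cube$-module is a functor $V$ from $\cube$ to abelian groups. Its Koszul complex $\Kos_S(V)$ is the total complex of the restriction of $V$ to the subsets of $S$, with $V_U$ in homological degree $|S\setminus U|$. We write $\HH_i(V)_S$ for its homology and $\HH=\HH_0$, so that
\[
\HH(V)_S=\operatorname{coker}\Bigl(\bigoplus_{U\subsetneq S}V_U\to V_S\Bigr).
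\]
Let $t_i(V)\geq-1$ be the supremum of the numbers $|S|$ with $\HH_i(V)_S\neq0$. We call $t_0(V)$ the \emph{generation arity} of $V$. If $V$ underlies an $\FIs$-module, this is the notion used in \cite{Bur26}. For $t\notin S$ we have
\begin{equation}\label{eq:cone}
\Kos_{S\cup t}(V)=\operatorname{cone}\bigl(\Kos_S(V)\to\Kos_S(V_{-\cup t})\bigr).
\end{equation}
If $C$ is a cochain complex of $\cube$-modules, $\Kos_S(C)$ denotes the total cochain complex, in which $C^i_U$ has degree $i-|S\setminus U|$. For a functor $W$ from $\cube^{\op}$ to groups, the \emph{cross effect} is $\cre_SW=\bigcap_{s\in S}\ker(W_S\to W_{S\setminus s})$.

\subsection{FI-modules}
An $\FI$-module is a functor from finite sets and injections to abelian groups. On $\FI$-modules the $\HH_i$ are the left derived functors of $\HH$, a module $V$ is presented in arity $\leq\max\{t_0(V),t_1(V)\}$, and
\begin{equation}\label{eq:reg}
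t_0(V),\,t_1(V)\leq B\quad\Longrightarrow\quad t_i(V)\leq 2B+i-1\qquad(i\geq1,\ B\geq 0).
\end{equation}
See \cite{CE17}, where \eqref{eq:reg} is Theorem A. Let $\Sh V$ be the shift $S\mapsto V_{S\sqcup *}$. The case $k=0$ of the next lemma is the argument of Gan and Li \cite{GL19}, which we repeat because our complexes are cohomologically graded.

\begin{lemma}\label{lem:FI}
Let $C$ be a cochain complex of $\FI$-modules and let $n,k,B\geq0$ be integers. Suppose that $H^i(\Kos_S(\Sh^kC))=0$ whenever $i\leq n$ and $|S|>B$. Then $t_0(H^nC)\leq2B+k+1$ and $t_1(H^nC)\leq2B+k+2$.
\end{lemma}
\begin{proof}
Let $k=0$. Choose a quasi-isomorphism $P\to C$ from a complex of free $\FI$-modules. Since $\Kos_S$ is exact and of finite length, $\Kos_S(C)\simeq\Kos_S(P)\simeq\HH(P)_S$. Let $P_{\leq j}\subset P$ be the subcomplex generated by the arities $\leq j$. Then
\[
(P_{\leq j}/P_{\leq j-1})_T=\bigoplus_{S\subset T,\ |S|=j}\HH(P)_S,
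\]
which is acyclic in degrees $\leq n$ when $j>B$. Hence $H^nC=H^n(P_{\leq B})$.

Let $Z$, $I$ and $Q$ be the kernel, image and cokernel of $P^n_{\leq B}\to P^{n+1}_{\leq B}$. Then $t_0(Q),t_1(Q)\leq B$, and $\HH_i(I)=\HH_{i+1}(Q)$ for $i\geq 1$. By \eqref{eq:reg},
\[
t_0(Z)\leq\max\{B,t_2(Q)\}\leq2B+1,\qquad t_1(Z)=t_3(Q)\leq2B+2.
\]
The module $H^nC$ is the quotient of $Z$ by a submodule generated in arity $\leq B$, so it satisfies the same bounds.

For general $k$ this bounds $\Sh^kH^nC$. For any $V$, \eqref{eq:cone} gives exact sequences $\HH_i(\Sh V)_S\to\HH_i(V)_{S\sqcup*}\to\HH_{i-1}(V)_S$. Thus $t_0(V)\leq t_0(\Sh V)+1$ and $t_1(V)\leq\max\{t_1(\Sh V),t_0(V)\}+1$. Apply this $k$ times.
\end{proof}

\subsection{Diagrams of spaces}
A \emph{diagram} is a functor $X$ from $\cube^{\op}$ to pointed spaces. We also allow $\Np$ to be replaced by a subset. ``Connected'' always means path connected. For disjoint finite sets $S$ and $K$, let $F(S,K)$ be the homotopy fibre over the base point of
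\begin{equation}\label{eq:gap}
X(S\cup K)\to\holim_{U\subsetneq S}X(U\cup K).
\end{equation}
This is the total fibre of the $S$-cube $X(-\cup K)$, and the cube is \emph{$k$-cartesian} if \eqref{eq:gap} is $k$-connected. We have $F(\emptyset,K)=X(K)$. Total fibres are iterated homotopy fibres \cite[Section 1]{Goo92}, so for $t\notin S\cup K$ there are homotopy fibre sequences
\begin{equation}\label{eq:fib}
F(S\cup t,K)\to F(S,K\cup t)\to F(S,K),
\end{equation}
natural in $K$. Replacing every $X(S)$ by the component of its base point replaces $F(S,K)$ by a union of its components.

The diagrams we meet will satisfy the following condition.
\begin{equation}\tag{D}\label{eq:D}
\pi_nF(S,\emptyset)\text{ is trivial whenever }|S|\geq2\text{ and }0\leq n<\ell(|S|).
\end{equation}
By \eqref{eq:fib} and induction on $|K|$, the same vanishing then holds for every $F(S,K)$.

We use the dual Blakers--Massey theorem in the following form.

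\begin{theorem}[{\cite[Theorem 2.6]{Goo92}}]\label{thm:BM}
Let $Y$ be a contravariant functor from the subsets of a non-empty finite set $S$ to spaces, and let $k(1)\leq k(2)\leq\cdots$. Suppose that for each non-empty $U\subset S$ the restriction of $Y$ to the subsets of $U$ is $k(|U|)$-cartesian. Then $\hocolim_{U\neq\emptyset}Y(U)\to Y(\emptyset)$ is $(|S|-1+\mu)$-connected, where $\mu$ is the minimum of $\sum_\alpha k(|U_\alpha|)$ over all partitions $\{U_\alpha\}$ of $S$.
\end{theorem}

\begin{proposition}\label{prop:vanishing}
Let $X$ be a diagram of connected spaces satisfying \eqref{eq:D}. Let $K$ be a finite set such that $F(U,K)$ is connected for all $U$ disjoint from $K$. Then for non-empty $S$ disjoint from $K$,
\[
H^n\bigl(\Kos_S\,C^*(X(-\cup K);A)\bigr)=0\qquad\text{if }|S|>an.
\]
If moreover $\ell(2)\geq1$ and every $F(\{s\},K)$ is $(\ell(2)-1)$-connected, then $a$ can be replaced by $2/\ell(2)$.
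\end{proposition}
\begin{proof}
Write $Y=X(-\cup K)$. We first show that $\holim_{\mathcal D}Y$ is connected for every non-empty downward closed family $\mathcal D$ of subsets of $S$. This is clear for $\mathcal D=\{\emptyset\}$. Otherwise let $U$ be maximal in $\mathcal D$. The map $\holim_{\mathcal D}Y\to\holim_{\mathcal D\setminus\{U\}}Y$ is a homotopy pullback of $Y(U)\to\holim_{U'\subsetneq U}Y(U')$. Its base is connected by induction and its fibre $F(U,K)$ is connected by assumption, which proves the claim.

It follows that the connectivity of \eqref{eq:gap} can be read off from the fibre over the base point. So Theorem \ref{thm:BM} applies with $k(j)=\max\{1,\ell(j)\}$. We have $k(j)\geq j/a$. This is clear for $j\leq a$, and for $j>a$ we get $\ell(j)\geq j-a+1\geq j/a$ from \eqref{eq:numerics}. Hence $\mu\geq|S|/a$. The group in the statement is the relative cohomology of $\hocolim_{U\neq\emptyset}Y(U)\to Y(\emptyset)$ in degree $n+|S|$, so it vanishes for $n<\mu$.

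Under the additional hypothesis take $k(1)=\ell(2)$ and $k(j)=\ell(j)$ for $j\geq2$. Since $\ell(j)/j=c-(d-3)/j$ is non-decreasing, $k(j)\geq j\ell(2)/2$ for all $j$.
\end{proof}

It remains to find conditions under which the total fibres are connected. We give two. Both pass from a diagram to the subdiagram of base point components.

\begin{definition}
A diagram $X$ is \emph{split} if for every finite set $T$ and $t\in T$ there are pointed maps $\psi\colon X(S)\to X(S\cup t)$, natural in $S\subset T\setminus t$, such that the composite $X(S)\to X(S\cup t)\to X(S)$ is homotopic to the identity through natural pointed maps.
\end{definition}

\begin{lemma}\label{lem:split}
Let $X$ be a split diagram of connected spaces.
\begin{enumerate}
\item Every $F(S,K)$ is connected, and $\pi_nF(S,\emptyset)\cong\cre_S\pi_nX$ for $n\geq1$.
\item $\HH(H^n(X;A))_S\cong H^n(\Kos_S\,C^*(X;A))$.
\item $\HH(H^n(X;\F))_S$ is dual to $\cre_SH_n(X;\F)$. The latter contains $(\cre_SH_n(X;\Z))\otimes\F$, with equality for $n=1$.
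\end{enumerate}
\end{lemma}
\begin{proof}
(1) The maps $\psi$ give a homotopy section of the second map in \eqref{eq:fib}. By induction on $|S|$, for all $K$ at once, $F(S,K)$ is connected and $\pi_nF(S,K)$ maps isomorphically onto $\cre_S\pi_nX(-\cup K)$.

(2) For $V=H^n(X;A)$, the map of complexes in \eqref{eq:cone} has the retraction $\psi^*$. Induction on $|S|$, applied to $X$ and to $X(-\cup t)$, gives $\HH_i(V)_S=0$ for $i>0$. So the spectral sequence of the double complex $\Kos_S\,C^*(X;A)$ is concentrated in one column.

(3) The first claim is linear duality. The cross effect of $H_n(X;\Z)$ is an iterated kernel of split surjections, so it commutes with $-\otimes\F$. Now use the universal coefficient theorem.
\end{proof}

\begin{definition}
A diagram $X$ is \emph{interchangeable} if for every finite set $T$ and distinct $t,t'\notin T$ there are
\begin{itemize}
\item unpointed homeomorphisms $\theta\colon X(S\cup t')\to X(S\cup t)$ over $X(S)$, natural in $S\subset T$, and
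\item a path from $\theta(*)$ to $*$ in $X(T\cup t)$ which lies over the base point of $X(T)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:freeze}
Let $X$ be an interchangeable diagram of connected spaces satisfying \eqref{eq:D}. If $|K|\geq\binom{a+1}{2}$, then $F(S,K)$ is connected for every $S$ disjoint from $K$.
\end{proposition}
\begin{proof}
All unions in this proof are disjoint.

\textbf{1.} \emph{The groups $\pi_1F(U,K\cup t)$ and $\pi_1F(U,K\cup t')$ have the same image in $\pi_1F(U,K)$.}

For a point $x\in X(U\cup K\cup t)$ over the base point of $X(U\cup K)$, let $F_x$ be the total fibre of the $U$-cube $X(-\cup K\cup t)$, formed with the images of $x$ as base points. It has a pointed map to $F(U,K)$. Along a path of such points the spaces $F_x$ form a fibration with a section, so the image of $\pi_1F_x$ in $\pi_1F(U,K)$ does not change. Now $F_*=F(U,K\cup t)$, while $\theta$ identifies $F(U,K\cup t')$ with $F_{\theta(*)}$ over $F(U,K)$.

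\textbf{2.} \emph{If $|S'|=|S|$, then $\pi_0F(S,K\cup S')\to\pi_0F(S,K)$ is constant, for every $K$.}

We use induction on $|S|$. For $S=\emptyset$ the target is $\pi_0X(K)=*$. Let $S=U\cup t$ and $S'=U'\cup t'$. Take $y\in\pi_0F(S,K\cup S')$ and let $y'$ be its image in $\pi_0F(S,K\cup t')$. By \eqref{eq:fib} the sequence
\[
\pi_1F(U,K\cup t')\xrightarrow{\ \partial\ }\pi_0F(S,K\cup t')\to\pi_0F(U,K\cup t'\cup t)
\]
is exact. The image of $y'$ on the right comes from $\pi_0F(U,K\cup t'\cup t\cup U')$, so it is trivial by induction. Thus $y'=\partial g$ for some $g$. The image of $y'$ in $\pi_0F(S,K)$ is $\partial\bar g$, where $\bar g$ is the image of $g$ in $\pi_1F(U,K)$. By Step 1, $\bar g$ lifts to $\pi_1F(U,K\cup t)$. Hence $\partial\bar g$ is trivial.

\textbf{3.} Put $k_s=s+(s+1)+\dots+a$ for $s\leq a$, and $k_s=0$ for $s>a$. We show by downward induction on $s=|S|$ that $F(S,K)$ is connected whenever $|K|\geq k_s$. For $s>a$ this follows from \eqref{eq:D} and \eqref{eq:numerics}.

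For $s\leq a$ write $K=K_0\cup S'$ with $|S'|=s$ and $|K_0|\geq k_{s+1}$. The map $F(S,K)\to F(S,K_0)$ is a composite of maps $F(S,K_1\cup t)\to F(S,K_1)$ with $K_1\supset K_0$. Their fibres $F(S\cup t,K_1)$ are connected by induction. So only the base point of $\pi_0F(S,K)$ maps to the base point of $\pi_0F(S,K_0)$. By Step 2 every element does, so $F(S,K)$ is connected. Finally, $k_s\leq\binom{a+1}{2}$ for all $s$.
\end{proof}

\section{Spaces of embeddings}\label{sec:emb}
\subsection{Setting}
A \emph{link system} is a sequence of pairwise disjoint smooth embeddings $\iota_s\colon M\to N$, $s\in\Np$, with $\dim M=m$ and $\dim N=d$, of one of the following two kinds.
\begin{itemize}
\item \emph{String links.} Here $m\geq1$, $M=D^m$, $N=D^m\times\R^{d-m}$ and $\iota_s(x)=(x,3se_1)$. All maps from the $s$-th copy of $M$ are required to agree with $\iota_s$ on $\partial M$, and embeddings are neat.
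\item \emph{Manifold links.} Here $M$ is closed and non-empty, and $N$ has no boundary.
\end{itemize}
Let $L_S=\bigcup_{s\in S}\iota_s(M)$. For manifold links we also fix a subgroup $G\subset\Diff(M)$. For string links $G=1$. We obtain a diagram by letting $X(S)$ be the component of $(\iota_s)_{s\in S}$ in the homotopy quotient
\[
\Emb(M\times S,N)\times_{G^S}(EG)^S,
\]
where $EG$ is pointed, and is a point if $G=1$. For $G=\Diff(M)$ this is a model for the space of tuples of disjoint unparametrised submanifolds.

A manifold link system is \emph{local} if there are a chart $\R^d\subset N$ and an embedding $\iota$ of $M$ in the open unit ball with $\iota_s=\iota+3se_1$. For $N=\R^d$ and $G=1$ we then write $X=\ML$. For string links we write $X=\SL$. These are, up to weak equivalence, the diagrams of \cite{Bur26}. The copies are placed differently there, but on any finite set of indices the two arrangements differ by a diffeomorphism of the target.

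\begin{definition}
A link system is \emph{removable} if for every finite set $T$ and $t\in T$ there is an isotopy of embeddings $h_u\colon N\to N$, $u\in[0,1]$, such that $h_0=\operatorname{id}$, $h_u\iota_s=\iota_s$ for $s\in T\setminus t$, and $h_1(N)\cap\iota_t(M)=\emptyset$. For string links we require $h_u$ to be of the form $\operatorname{id}_{D^m}\times h_u'$.
\end{definition}

\begin{lemma}\label{lem:removable}
The diagram of a removable system is split. String links are removable, and so are local systems in a connected non-compact manifold.
\end{lemma}
\begin{proof}
Put $\psi(f)=h_1f\sqcup\iota_t$, using the base point of $EG$ in the new coordinate. The required homotopy is $f\mapsto h_uf$.

For a local system, join the $t$-th ball to infinity by a properly embedded ray which avoids the other balls indexed by $T$. A closed neighbourhood of the ball and the ray is a properly embedded half-space. Let $h_u$ compress this half-space into a thin collar of its boundary. For string links do the same in $\R^{d-m}$.
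\end{proof}

\subsection{Multiple disjunction}
\begin{theorem}[{\cite[Theorems B and E]{GK15}}]\label{thm:GK}
Let $|S|=r\geq2$ and $t\in S$.
\begin{enumerate}
\item The cube $U\mapsto\Emb(M\times U,N)$, $U\subset S$, is $\ell(r)$-cartesian.
\item The $r$-cube formed by the maps $\Emb(M,N\setminus L_U)\to\Map(M,N\setminus L_U)$, $U\subset S\setminus t$, is $\ell(r+1)$-cartesian. Here $M$ is the $t$-th copy.
\end{enumerate}
\end{theorem}
In \cite{GK15} these numbers appear as $3-d+rc$ and $d-2m-1+(r-1)c$.

The diagram $X$ of every link system therefore satisfies \eqref{eq:D}. Indeed, the cube $U\mapsto(BG)^U$ has contractible total fibre when $|S|\geq2$, so the homotopy quotient does not change $F(S,\emptyset)$. Passing to base point components only discards components of $F(S,\emptyset)$.

We also use that the spaces $\SL(S)$ and $\ML(S)$ have finitely generated integral homology groups. This is a standard consequence of the convergence of embedding calculus; see \cite[Propositions 1.9 and 4.5]{BKK24}.

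\subsection{The upper bound}
\begin{theorem}\label{thm:removable}
Let $X$ be the diagram of a removable link system.
\begin{enumerate}
\item $\cre_S\pi_nX$ is trivial for $n\geq1$ and $|S|>\frac{n+d-3}{d-m-2}$.
\item $H^n(X;A)$ is generated in arity $\leq an$.
\item If $X$ is $\SL$ or $\ML$, then $H^*(X;A)$ has slope $\leq\kappa_{m,d}$. If $A$ is a Noetherian commutative ring, each $H^n(X(S);A)$ is a finitely generated $A$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
The diagram is split and satisfies \eqref{eq:D}, so (1) follows from Lemma \ref{lem:split}(1). By the same lemma, Proposition \ref{prop:vanishing} applies with $K=\emptyset$. Together with Lemma \ref{lem:split}(2) this gives (2).

For (3), let $d\geq2m+2$. By general position the inclusion of the space of embeddings into the space of maps is $(d-2m-1)$-connected, and here the space of maps is contractible. So every $X(S)$, and in particular $F(\{s\},\emptyset)=X(\{s\})$, is $(\ell(2)-1)$-connected. The last part of Proposition \ref{prop:vanishing} now applies. Finite generation follows from that of the integral homology.
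\end{proof}

The next two lemmas are our tools for lower bounds.

\begin{lemma}\label{lem:compare}
Let $X$ be $\SL$ or $\ML$, let $r\geq2$ and let $1\leq n<\ell(r+1)$. With $\iota_r$ as the base point, the natural maps
\[
\cre_{\ul r}\pi_nX\longleftarrow\cre_{\ul{r-1}}\pi_n\Emb(M,N\setminus L_\bullet)\longrightarrow\cre_{\ul{r-1}}\pi_n\Map(M,N\setminus L_\bullet)
\]
are isomorphisms.
\end{lemma}
\begin{proof}
Let $h_u$ be the isotopy for $T=\ul r$ and some $t<r$. For $U\subset\ul{r-1}\setminus t$ it maps $N\setminus L_U$ into itself, and $h_1$ maps $N\setminus L_U$ into $N\setminus L_{U\cup t}$. So both $(r-1)$-cubes are split. By Lemma \ref{lem:split}(1), all three groups are the $n$-th homotopy groups of the corresponding total fibres. The restriction $\Emb(M\times(U\cup r),N)\to\Emb(M\times U,N)$ is a fibration \cite{Pal60,Cer61} with fibre $\Emb(M,N\setminus L_U)$, so the left map is an isomorphism. The right map is an isomorphism by Theorem \ref{thm:GK}(2).
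\end{proof}

\begin{lemma}\label{lem:product}
Let $X$ be $\SL$ or $\ML$. If $\cre_{\ul r}H_j(X;\F)\neq0$, then $H^{jn}(X;\F)$ has generation arity at least $rn$ for every $n\geq 1$.
\end{lemma}
\begin{proof}
Divide $\ul{rn}$ into consecutive blocks $S_1,\dots,S_n$ of size $r$. By translation there are non-zero classes $x_i\in\cre_{S_i}H_j(X;\F)$. Compressing the $e_1$-coordinate gives embeddings $g_i\colon N\to N$ onto disjoint slabs, with $g_i$ isotopic to the identity relative to $L_{S_i}$. The maps
\[
\prod_iX(U_i)\to X\Bigl(\bigcup_iU_i\Bigr),\qquad(f_i)_i\mapsto\bigsqcup_ig_if_i,
\]
are natural in $U_i\subset S_i$, and restriction is a left homotopy inverse. So the image of $x_1\times\dots\times x_n$ is non-zero, and it dies when any index is forgotten. Apply Lemma \ref{lem:split}(3).
\end{proof}

\section{String links}\label{sec:sl}
In this section $m\geq1$, so that $b\geq 2$. Stacking makes each $\SL(S)$ a connected H-space. In particular its homotopy groups are finitely generated and abelian.

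\subsection{Brunnian homotopy groups}
\begin{proposition}\label{prop:stems}
For $r\geq2$ and $1\leq n<\ell(r+1)$ there is an isomorphism
\[
\cre_{\ul r}\pi_n\SL\cong\bigl(\pi^s_{n-\ell(r)}\bigr)^{\oplus(r-2)!}.
\]
\end{proposition}
\begin{proof}
We have $N\setminus L_U\simeq\bigvee_US^{c+1}$, and forgetting an index collapses the corresponding sphere. By Lemma \ref{lem:compare}, the group in question is $\cre_{\ul{r-1}}\pi_{n+m}(\bigvee_\bullet S^{c+1})$. Hilton's theorem \cite{Hil55} identifies it with $\bigoplus_w\pi_{n+m}(S^{|w|c+1})$. Here $w$ runs over the basic Whitehead products which involve all $r-1$ letters, and $|w|$ is the length of $w$.

Since $n+m<\ell(r+1)+m=rc+1$, products of length $\geq r$ contribute nothing. There are $(r-2)!$ products of length $r-1$. Each contributes $\pi_{n+m}(S^{q})$ with $q=(r-1)c+1=\ell(r)+m$. This group is stable, because $n-\ell(r)\leq c-1\leq q-2$.
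\end{proof}

\begin{proposition}\label{prop:low}
Let $1\leq n<\ell(b)$.
\begin{enumerate}
\item $\cre_S\pi_n\SL\otimes\Q=0$ for $|S|\geq2$.
\item $\pi_n\SL(\ul1)\otimes\Q\neq0$ if and only if $n\geq2d-3m-3$ and $m+n\equiv3\pmod4$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\overline{E}(S)$ be the homotopy fibre of the map from string links to long immersions. By \cite[Corollary 1.3]{FTW20} (see also \cite[Section 4.2]{Bur26}), $\pi_n\overline E(S)\otimes\Q$ is the $n$-th homology of the following complex. It is spanned by connected graphs with $k\geq1$ univalent vertices labelled by elements of $S$, with $v$ further vertices of valence at least three, and with $e$ edges. Such a graph has degree $(d-1)e-dv-mk$. The differential splits vertices, so it preserves $k$ and the first Betti number $g$.

For fixed $k$ and $g$, the graphs of lowest degree are the unitrivalent ones, and their degree is $kc+(g-1)(d-3)$. If $g\geq1$ this is at least $c\geq\ell(b)$. If $g=0$, the homology is concentrated on unitrivalent trees by Koszul duality of the commutative and Lie operads \cite{GiK94}. It therefore lies in degree $\ell(k)$, which is either $\leq0$ or $\geq\ell(b)$ by \eqref{eq:numerics}.

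Thus $\pi_n\overline E(S)\otimes\Q=0$, and $\pi_n\SL(S)\otimes\Q$ injects into the rational homotopy of the space of immersions. That space is a product indexed by $S$, so the cross effects vanish for $|S|\geq2$.

(2) Let $\mathcal K_{d,m}$ be the space of long knots $\R^m\to\R^d$. There is a fibre sequence $\mathcal K_{d+1,m+1}\to\mathcal C\to\mathcal K_{d,m}$ in which the concordance embedding space $\mathcal C$ is $(2d-2m-5)$-connected; see \cite{Goo90} and \cite[Section 3]{Bud08}. Since $n<c\leq 2d-2m-5$, iteration gives
\[
\pi_n\mathcal K_{d,m}\cong\pi_0\mathcal K_{d+n,m+n}\cong\pi_0\Emb(S^{m+n},S^{d+n}).
\]
By \cite[Corollary 6.7]{Hae66a}, for $q\geq p+3$ the set $\pi_0\Emb(S^p,S^q)$ is infinite if and only if $p\equiv3\pmod4$ and $2q\leq3p+3$. Take $p=m+n$ and $q=d+n$.
\end{proof}

\subsection{Representation stability}
\begin{theorem}\label{thm:torsion}
If $d\geq2m+2$, then $H^*(\SL;\F)$ has slope $\kappa_{m,d}$ for every field $\F$. If $d\leq2m+2$, then $H^n(\SL;\F)$ has generation arity exactly $an$ for all $n$ if and only if $\pi^s_\rho\otimes\F\neq0$.
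\end{theorem}
\begin{proof}
The upper bounds are Theorem \ref{thm:removable}. If $d\geq2m+2$, the spaces are $(\ell(2)-1)$-connected H-spaces. Proposition \ref{prop:stems} and the Hurewicz theorem give $\cre_{\ul2}H_{\ell(2)}(\SL;\Z)\cong\Z$, and Lemma \ref{lem:split}(3) applies.

If $d\leq2m+2$, then $a\geq 2$, and by \eqref{eq:numerics} Proposition \ref{prop:stems} applies with $r=a$ and $n=1$. Since $\pi_1=H_1$, Lemma \ref{lem:split}(3) gives
\[
\cre_{\ul a}H_1(\SL;\F)\cong(\pi^s_\rho\otimes\F)^{\oplus(a-2)!}.
\]
If this group vanishes, $H^1$ has generation arity less than $a$. Otherwise apply Lemma \ref{lem:product}.
\end{proof}

\begin{theorem}\label{thm:rational}
The slope of $H^*(\SL;\Q)$ is $\max\{b/\ell(b),1/\nu\}$, with $\nu$ as in Theorem \ref{thm:B}.
\end{theorem}
\begin{proof}
For connected H-spaces of finite type, the module $Q^n$ of indecomposables of rational cohomology in degree $n\geq1$ is naturally isomorphic to $\Hom(\pi_n,\Q)$. Thus $\HH(Q^n)_S=\Hom(\cre_S\pi_n\SL,\Q)$.

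The graded modules $H^*(\SL;\Q)$ and $Q^*$ have the same slope. One inequality holds because $Q^n$ is a quotient of $H^n$. The other follows by induction on the degree, because a product of classes pulled back from $U$ and $U'$ is pulled back from $U\cup U'$. So the slope is the supremum of $r/n$ over the pairs with $n\geq1$ and $\cre_{\ul r}\pi_n\SL\otimes\Q\neq0$.

If $n\geq\ell(b)$, Theorem \ref{thm:removable}(1) gives
\[
\frac rn\leq\frac{n+d-3}{cn}\leq\frac{\ell(b)+d-3}{c\,\ell(b)}=\frac{b}{\ell(b)}.
\]
By Proposition \ref{prop:stems} this value is attained at $(r,n)=(b,\ell(b))$. If $n<\ell(b)$, Proposition \ref{prop:low} forces $r=1$ and $n\geq\nu$, and the pair $(1,\nu)$ does occur when $\nu<\ell(b)$. When $\nu\geq\ell(b)$, the term $1/\nu$ does not affect the maximum.
\end{proof}

\section{Links of manifolds}\label{sec:ml}
\subsection{Structure maps}
\begin{definition}
A manifold link system is \emph{interchangeable} if for every finite set $T$ and all $t,t'\notin T$ the embeddings $\iota_t$ and $\iota_{t'}$ are isotopic in $N\setminus L_T$.
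\end{definition}

Local systems are interchangeable. So are the systems of \emph{parallel} copies $\iota_s=e(-,(s,0))$ given by any embedding $e\colon M\times\R^2\to N$. In both cases one copy is moved past the others using the second coordinate.

A special case of parallel copies arises when $N$ is the interior of a manifold $\overline N$ with a collar $\partial\overline N\times[0,\infty)$, and $\iota_s(x)=(e(x,s),1)$ for an embedding $e\colon M\times\R\to\partial\overline N$. These systems are also removable: flow along the collar direction, cut off outside a small neighbourhood of $e(M\times\{t\})\times[0,2]$. When $d\geq 2m+2$, every embedding $M\to\partial\overline N$ has a nowhere zero normal vector field and so extends to such an $e$. Thus the links of \cite{Pal21} are of this form.

\begin{lemma}\label{lem:interchange}
The diagram $X$ of an interchangeable system is interchangeable. Relabelling the copies extends it to a functor from $\FI^{\op}$ to unpointed spaces.
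\end{lemma}
\begin{proof}
Let $j\colon S\to T$ be an injection. The link $(\iota_{j(s)})_{s\in S}$ is isotopic to $(\iota_s)_{s\in S}$: move the copies one at a time to positions indexed outside $S\cup T$, and then one at a time to their targets. So relabelling preserves the chosen components. The homeomorphism $\theta$ renames $t'$ as $t$, and the required path is an isotopy from $\iota_{t'}$ to $\iota_t$ in $N\setminus L_T$.
\end{proof}

\subsection{Representation stability}
\begin{theorem}\label{thm:general}
Let $X$ be the diagram of an interchangeable link system, for any $N$ and $G$. Then
\[
t_0(H^n(X;A))\leq2an+\tbinom{a+1}{2}+1,\qquad t_1(H^n(X;A))\leq2an+\tbinom{a+1}{2}+2.
\]
\end{theorem}
\begin{proof}
Let $k=\binom{a+1}{2}$ and $K=\ul k$. By Proposition \ref{prop:freeze} all the spaces $F(S,K)$ are connected. By Proposition \ref{prop:vanishing}, the complex of $\FI$-modules $C^*(X;A)$ satisfies the hypothesis of Lemma \ref{lem:FI} with $B=an$.
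\end{proof}

\subsection{Sharpness}
\begin{theorem}\label{thm:sharp}
Let $\F$ be any field, and in each case let $\iota$ be any embedding of $M$ in $\R^d$.
\begin{enumerate}
\item If $d\geq2m+3$ and $M$ is connected and orientable, then $H^*(\ML;\F)$ has slope $\frac{2}{d-2m-1}$.
\item Let $d\leq2m+2$. Let $M=S^m$ if $\rho=0$, and $M=S^{m-\rho}\times S^\rho$ otherwise. Then $H^n(\ML;\F)$ has generation arity exactly $an$ for every $n$.
\end{enumerate}
\end{theorem}
The manifolds in (2) embed in $\R^{m+1}\subset\R^{d-2}$, so they also satisfy the hypotheses of \cite{Bur26}.

\begin{proof}
The upper bounds are Theorem \ref{thm:removable}.

(1) The complement $Z=\R^d\setminus\iota_1(M)$ is $c$-connected by general position, and $\pi_{c+1}Z\cong\Z$ by Alexander duality. Since $\ell(2)+m=c+1$, Lemma \ref{lem:compare} and obstruction theory give
\[
\cre_{\ul2}\pi_{\ell(2)}\ML\cong\pi_{\ell(2)}\Map(M,Z)\cong H^m(M;\Z)\cong\Z.
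\]
The spaces $\ML(S)$ are $(\ell(2)-1)$-connected and $\ell(2)\geq2$. Conclude by the Hurewicz theorem and Lemma \ref{lem:split}(3).

(2) Here $a\geq2$ and $m\geq 1$. Put $p=m-\rho=(a-1)c$. Since $\rho<c\leq p$,
\begin{equation}\label{eq:cup}
\text{the product of any two classes of degree $\geq c$ in $H^*(M;\Q)$ is zero.}
\end{equation}
We construct a homomorphism $\lambda$ from $\pi_1\ML(\ul a)$ to a rational vector space, and an element $\beta\in\cre_{\ul a}\pi_1\ML$ with $\lambda(\beta)\neq0$. This suffices. The image of $\beta$ in the finitely generated group $\cre_{\ul a}H_1(\ML;\Z)$ then has infinite order, so $\cre_{\ul a}H_1(\ML;\F)\neq0$ by Lemma \ref{lem:split}(3), and Lemma \ref{lem:product} applies. In the rest of the proof coefficients are rational.

\textbf{1. Loops in configuration space.} Let $B_i$ be the unit ball with centre $z_i=3ie_1$. Let $C$ be the configuration space of $a$ ordered points in $\R^d$, based at $(z_1,\dots,z_a)$. We recall the following from \cite{CG02}. The Hopf algebra $H_*(\Omega C)$ is the enveloping algebra of a graded Lie algebra $\mathfrak t$. This Lie algebra has generators $t_{ij}$, $i<j$, of degree $d-2$, dual to the Gauss maps $C\to S^{d-1}$, subject to the graded infinitesimal braid relations. Forgetting a point kills the generators involving its index and preserves the others. The elements $t_{1a},\dots,t_{a-1,a}$ generate a free graded Lie subalgebra.

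Each relation is homogeneous in the set of indices involved. Hence $\mathfrak t=\bigoplus_{|U|\geq2}\mathfrak b_U$, where $\mathfrak b_U$ is spanned by the iterated brackets whose set of indices is exactly $U\subset\ul a$. Generators with disjoint indices commute, so $[\mathfrak b_U,\mathfrak b_{U'}]=0$ for disjoint $U$ and $U'$. By induction, a non-zero bracket of $j$ generators involves at most $j+1$ indices. Thus $\mathfrak b_U$ lies in degrees $\geq(|U|-1)(d-2)$.

For a finite complex $Y$, identify $\pi_1\Map(Y,C)$, based at the constant map, with the group $[Y,\Omega C]$. For $f\in[Y,\Omega C]$, let $\ch(f)$ be the induced map on homology, viewed as an element of degree $0$ of the algebra $H^*(Y)\otimes H_*(\Omega C)$. Then $\ch(fg)=\ch(f)\ch(g)$, and $\ch(f)-1$ is nilpotent. Since $f_*$ is a map of coalgebras, $\ch(f)$ is group-like over $H^*(Y)$. So $\log\ch(f)$ is primitive, that is, it lies in $H^*(Y)\otimes\mathfrak t$.

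\textbf{2. The homomorphism $\lambda$.} As in \cite{Kos97}, evaluation gives a map $\ML(\ul a)\to\Map(M^a,C)$. Shrinking each $\iota_i(M)$ radially to $z_i$ joins the image of the base point to the constant map. We get a homomorphism $\varepsilon\colon\pi_1\ML(\ul a)\to[M^a,\Omega C]$, and we put $\lambda(\gamma)=\log\ch\varepsilon(\gamma)$.

After forgetting the points outside $U$, the map $\varepsilon(\gamma)$ factors through $M^U$. So the $\mathfrak b_U$-component of $\lambda(\gamma)$ has coefficients in $H^*(M^U)$, of degree at least $(|U|-1)(d-2)$. In a K\"unneth monomial of such a degree, each of the $|U|$ factors has degree at least $(|U|-1)(d-2-m)\geq c$. Hence $\lambda$ takes values in
\[
\mathfrak h=\bigoplus_U\bigl(H^{\geq c}(M)\bigr)^{\otimes U}\otimes\mathfrak b_U.
\]
All brackets in $\mathfrak h$ vanish: for disjoint $U$ and $U'$ by Step 1, and for intersecting $U$ and $U'$ by \eqref{eq:cup}. Since $\exp\lambda(\gamma\gamma')=\exp\lambda(\gamma)\exp\lambda(\gamma')$, it follows that $\lambda$ is a homomorphism to the additive group of $\mathfrak h$.

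\textbf{3. Meridians.} Let $Z=\R^d\setminus L_{\ul{a-1}}$, based at $z_a$. For a finite complex $Y$ consider
\[
\Map(Y,Z)\to\Map(M^{a-1}\times Y,C),\qquad g\mapsto\iota_1\times\dots\times\iota_{a-1}\times g.
\]
After shrinking the first $a-1$ copies, this induces a homomorphism $[Y,\Omega Z]\to[M^{a-1}\times Y,\Omega C]$, written $g\mapsto\hat g$, which is natural in $Y$.

For $i<a$, take a meridian sphere $S^{c+1}$ of $\iota_i(M)$ inside $B_i$, and join it to $z_a$ by an arc in $Z$ which avoids the balls $B_j$, $j\neq i,a$. Let $\mu_i\in[S^c,\Omega Z]$ be its adjoint. The copies with $j\neq i,a$ can be shrunk throughout the loop. So $\hat\mu_i$ factors through the product $M\times S^c$ of the $i$-th copy with the sphere, which has dimension $d-2$.

The coefficient of $t_{ia}$ in $\ch(\hat\mu_i)$, evaluated on $[M\times S^c]$, is the linking number of $\iota_i(M)$ with its meridian, which is $\pm1$. For any other pair of indices, the composite of $\hat\mu_i$ with the looped Gauss map factors through $M$ or through $S^c$, and both have dimension less than $d-2$. Therefore
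\[
\ch(\hat\mu_i)=1\pm\omega_i\sigma\otimes t_{ia},
\]
where $\omega_i$ and $\sigma$ are the top classes of the $i$-th copy of $M$ and of $S^c$.

\textbf{4. The loop $\beta$.} Let $w\in[S^p,\Omega Z]$ be the iterated Samelson product of $\mu_1,\dots,\mu_{a-1}$. Its pullback along the collapse map $(S^c)^{a-1}\to S^p$ is the iterated commutator of the maps $\mu_i\circ\operatorname{pr}_i$. If $x$ and $y$ are elements of a ring such that every monomial containing one of them twice is zero, the commutator of $1+x$ and $1+y$ is $1+xy-yx$. This applies at each stage because $\sigma^2=0$. The collapse map is injective on cohomology, so
\begin{equation}\label{eq:magnus}
\ch(\hat w)=1\pm\omega_1\cdots\omega_{a-1}\tau\otimes[t_{1a},[t_{2a},\dots,t_{a-1,a}]],
\end{equation}
where $\tau$ is the top class of $S^p$. The bracket is non-zero by Step 1.

Let $q\colon M\to S^p$ be the projection. By shrinking the last copy, regard $wq\in[M,\Omega Z]$ as an element of $\pi_1(\Map(M,Z),\iota_a)$. It lies in the cross effect, because $\mu_i$ becomes null-homotopic when the $i$-th copy is forgotten. Since $1<\ell(a+1)$, Lemma \ref{lem:compare} realises $wq$ by a loop $\beta\in\cre_{\ul a}\pi_1\ML$ in which only the last copy moves. Then $\varepsilon(\beta)=\widehat{wq}$. As $q^*\tau\neq0$, formula \eqref{eq:magnus} shows that $\lambda(\beta)\neq0$.
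\end{proof}

\subsection{Unordered links}
For an interchangeable system the group $\Sigma_r$ acts freely on $X(\ul r)$, and we put $\UL_r=X(\ul r)/\Sigma_r$. If the system is also removable, the map $\psi\colon X(\ul r)\to X(\ul{r+1})$ of Lemma \ref{lem:removable} is $\Sigma_r$-equivariant. It induces a stabilisation map $\UL_r\to\UL_{r+1}$. The passage from ordered to unordered spaces below follows the pattern of \cite{Gue25}, and the transfer argument is the one used in \cite{Pal21}.

\begin{theorem}\label{thm:unordered}
Consider an interchangeable link system, for any $N$ and $G$.
\begin{enumerate}
\item $H^n(\UL_r;\Q)\cong H^n(\UL_{r+1};\Q)$ for $r\geq2an+\binom{a+1}{2}+2$.
\item If the system is removable, then $H_n(\UL_r;\Z)\to H_n(\UL_{r+1};\Z)$ is split injective, and it is an isomorphism for $r\geq\max\{2,a\}\,n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The group $H^n(\UL_r;\Q)$ is isomorphic to the coinvariants $H^n(X(\ul r);\Q)_{\Sigma_r}$. Taking coinvariants is right exact, and the coinvariants of a free $\FI$-module generated in arity $j$ are constant for $r\geq j$. Apply Theorem \ref{thm:general}.

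(2) \emph{Injectivity.} The formula $f\mapsto h_1f\sqcup\iota_{r+1}$ defines maps $s_j\colon H_n(\UL_j)\to H_n(\UL_{j+1})$ for all $j\leq r$. For $i\leq j$, let $\tau_{i,j}\colon H_n(\UL_j)\to H_n(\UL_i)$ be the transfer of the covering $X(\ul j)/(\Sigma_i\times\Sigma_{j-i})\to\UL_j$, followed by the map which keeps the first $i$ copies. Then $\tau_{j,j}=\operatorname{id}$. A sublink of a stabilised link either contains the new copy or does not, and $h_1$ is isotopic to the identity. Therefore
\[
\tau_{i,j+1}\,s_j=\tau_{i,j}+s_{i-1}\,\tau_{i-1,j},
\]
where the last term is absent for $i=0$. By Dold's lemma \cite[Lemma 2]{Dol62}, these identities imply that every $s_j$ is split injective.

\emph{Surjectivity.} Let $r\geq\max\{2,a\}\,n$ and $A=\Q/\Z$. It suffices to show that $H^n(\UL_{r+1};A)\to H^n(\UL_r;A)$ is injective.

Fix $q\leq n$ and put $V=H^q(X;A)$. Let $V_T^{\leq j}\subset V_T$ be the sum of the images of the $V_U$ with $|U|\leq j$. There is a $\Sigma_T$-equivariant surjection
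\begin{equation}\label{eq:graded}
\bigoplus_{U\subset T,\ |U|=j}\HH(V)_U\to V_T^{\leq j}/V_T^{\leq j-1}.
\end{equation}
The retraction $\psi^*\colon V_T\to V_{T\setminus t}$ sends the image of each $V_{U'}$ into the image of $V_{U'\setminus t}$. Composing such retractions gives a map $V_T\to V_U\to\HH(V)_U$ which kills $V_T^{\leq j-1}$ and induces the projection onto the summand $U$. So \eqref{eq:graded} is an isomorphism. For the same reason $\psi^*\colon V_{\ul{r+1}}\to V_{\ul r}$ preserves the filtrations, and on graded pieces it is the projection onto the summands with $r+1\notin U$. By Theorem \ref{thm:removable}(2), only the pieces with $j\leq aq$ are non-zero.

By Shapiro's lemma, the map induced on the group cohomology of the $j$-th graded piece is the restriction
\[
H^p(\Sigma_j\times\Sigma_{r+1-j};\HH(V)_{\ul j})\to H^p(\Sigma_j\times\Sigma_{r-j};\HH(V)_{\ul j}),
\]
where the second factors act trivially. Nakaoka \cite{Nak60} showed that $H_i(\Sigma_k;\Z)\to H_i(\Sigma_{k+1};\Z)$ is an isomorphism for $2i\leq k$. By the K\"unneth and universal coefficient theorems, the restriction above is an isomorphism for $2p+j\leq r$. This inequality holds whenever $p+q\leq n$ and $j\leq aq$.

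By the five lemma, $H^p(\Sigma_{r+1};V_{\ul{r+1}})\to H^p(\Sigma_r;V_{\ul r})$ is bijective for $p+q<n$ and injective for $p+q=n$. These maps form the map of $E_2$-pages of the spectral sequences of the coverings $X(\ul{r+1})\to\UL_{r+1}$ and $X(\ul r)\to\UL_r$. Being bijective in total degrees $<n$ and injective in total degree $n$ passes from each page to the next, and then to the abutment.
\end{proof}

\end{document}
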